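\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{maintheo}[theo]{Main Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{clai*}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\tfrak}{\mathfrak{t}}
\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^{\smallfrown}}
\newcommand{\Pom}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\hspec}{\mathit{spec}(\h)}
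\newcommand{\cofspec}{\mathit{spec}^{\mathrm{cof}}(\h)}
\newcommand{\tspec}{\mathit{spec}(\tfrak)}

\begin{document}

\title{Distributivity matrices of every possible height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E17, 03E35}
\keywords{cardinal characteristics; distributivity matrices; base matrices; towers; forcing}

\begin{abstract}
We prove in ZFC that every regular cardinal between $\h$ and $\cc$ is the height of a base matrix. This determines the distributivity spectrum and answers a question of Brendle. We also characterize the regular heights of normal matrices all of whose maximal branches are cofinal, and show that these heights can form any prescribed set of regular uncountable cardinals with a largest element.
\end{abstract}

\maketitle

\section{Introduction}

The Boolean algebra $\Pom$ has a dense subset which is a tree. This is the content of the base matrix theorem of Balcar, Pelant, and Simon~\cite{BPS}. The height of their tree is the \emph{distributivity number}~$\h$, the least size of a collection of mad families which has no common refinement. We determine which other heights can occur. The following terminology is that of Fischer, Koelbing, and Wohofsky~\cite{FKW}; further definitions are collected in Section~\ref{sec:prelim}.

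\begin{defi}
A \emph{refining system of height $\lambda$} is a sequence $\langle A_\xi \mid \xi<\lambda\rangle$ of mad families in which $A_\eta$ refines $A_\xi$ for all $\xi\le\eta<\lambda$. It is a \emph{distributivity matrix} if no mad family refines all the $A_\xi$, and a \emph{base matrix} if moreover $\bigcup_{\xi<\lambda}A_\xi$ is dense in $([\om]^\om,\subseteq^*)$. The \emph{distributivity spectrum} $\hspec$ is the set of regular cardinals which are heights of distributivity matrices.
\end{defi}

Every member of $\hspec$ lies between $\h$ and $\cc$. The main theorem of~\cite{FKW} says that members above $\h$ are consistent: if GCH holds, $\om_1<\lambda\le\mu$, $\lambda$ is regular, and $\cf(\mu)>\om$, then some c.c.c.\ extension satisfies $\om_1=\h=\bfrak<\cc=\mu$ and $\lambda\in\hspec$. The strongest later result known to us is due to Brendle~\cite{Brendle}. He constructed a base matrix of regular height $\lambda\le\cc$ under either of two hypotheses: $\lambda$ is at least the splitting number~$\mathfrak{s}$, or there is no strictly $\subseteq^*$-decreasing sequence of length~$\lambda$. He asked whether it is consistent that some regular cardinal between $\h$ and $\cc$ is not the height of a base matrix, or not even of a distributivity matrix \cite[Question~6]{Brendle}. The answer is negative, since neither forcing nor an additional hypothesis is needed:

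\begin{maintheo}\label{main}
For every regular cardinal $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\h\le\lambda\le\cc$,
\item there is a distributivity matrix of height $\lambda$,
\item there is a base matrix of height $\lambda$.
\end{enumerate}
\end{maintheo}

The proof is short (see Section~\ref{subsec:labels}). We label the nodes of a base tree of height $\h$ by ordinals below $\lambda$, and take as the $\xi$th mad family the nodes at which the label first reaches~$\xi$. A variant of the argument determines the regular heights of \emph{strict} matrices, in which no set survives from one level to a later one (see Section~\ref{subsec:strict}).

The generic matrix of~\cite{FKW} has a further property, which neither Brendle's theorem nor Main Theorem~\ref{main} provides: each of its maximal branches is cofinal and is a tower. Let $\cofspec$ be the set of regular heights of matrices of this kind. Our second result shows that maximality of the levels, which is one of the main concerns of the forcing construction in~\cite{FKW}, can always be arranged afterwards in ZFC. All that is needed is a \emph{tree of towers of height~$\lambda$}, i.e., a copy of the tree $2^{<\lambda}$ in $\Pom$ whose branches of length $\lambda$ are towers.

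\begin{theo}\label{theo:char}
A regular cardinal $\lambda$ belongs to $\cofspec$ if and only if $\lambda\ge\h$ and there is a tree of towers of height~$\lambda$. In this case $2^{<\lambda}=\cc$, and therefore $\lambda\le\cf(\cc)$.
\end{theo}

The proof, which relies on Main Theorem~\ref{main}, is given in Section~\ref{sec:cofinal}. In Section~\ref{sec:forcing} we use the characterization to show that $\cofspec$, in contrast to $\hspec$, can be prescribed almost at will:

\begin{theo}\label{theo:forcing}
Let $K$ be a set of regular uncountable cardinals with largest element~$\nu$, and let $\mu$ be an infinite cardinal with $\mu^{<\nu}=\mu$. Then there is a c.c.c.\ extension in which
\[
\cofspec=K,\qquad \tfrak=\h=\bfrak=\min K,\qquad \cc=\mu.
\]
\end{theo}

Under GCH the assumption on $\mu$ just says $\cf(\mu)\ge\nu$, which is necessary by Theorem~\ref{theo:char}. The case $K=\{\om_1,\lambda\}$ gives the conclusion of the main theorem of~\cite{FKW}, with all maximal branches cofinal. Our forcing descends from those of Hechler~\cite{Hechler} and of~\cite{FKW}. To keep $\bfrak$ small, we use a $\Delta$-system argument where \cite{FKW} uses $\mathcal{B}$-Canjar filters.

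In Section~\ref{sec:discussion} we simplify the criterion of Theorem~\ref{theo:char} for many values of~$\lambda$ and state two questions which remain open.

\section{Preliminaries}\label{sec:prelim}

For $a,b\in[\om]^\om$, we write $b\subseteq^*a$ if $b\setminus a$ is finite, and then say that $b$ is \emph{below} $a$ and $a$ is \emph{above}~$b$. We write $b\subsetneq^*a$ if in addition $a\setminus b$ is infinite. The sets $a$ and $b$ \emph{meet} if $a\cap b$ is infinite; otherwise they are \emph{almost disjoint}, written $a\perp b$. The words \emph{dense}, \emph{open}, and \emph{decreasing} refer to $([\om]^\om,\subseteq^*)$. A \emph{mad family on $x\in[\om]^\om$} is a maximal family of pairwise almost disjoint members of $[x]^\om$; if $x$ is not mentioned, then $x=\om$. A family $B$ \emph{refines} $A$ if each member of $B$ is below a member of~$A$. Every dense set contains a mad family, and on every infinite $x\subseteq\om$ there is a mad family of size~$\cc$.

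A \emph{pseudo-intersection} of a family of sets is an infinite set below all of them. A \emph{tower} is a decreasing sequence in $[\om]^\om$ without pseudo-intersection. The set of regular lengths of towers is denoted by $\tspec$, and its minimum by~$\tfrak$. As usual, $\bfrak$ and $\dfrak$ are the least sizes of an unbounded and of a dominating family in $(\om^\om,\le^*)$. We use the following standard facts (see~\cite{Blass}): $\h$ is regular, $\om_1\le\tfrak\le\h\le\bfrak\le\dfrak\le\cc$, and the intersection of fewer than $\h$ open dense sets is open dense. We also use the base matrix theorem.

\begin{theo}[\cite{BPS}]\label{theo:BPS}
There is a base matrix of height $\h$.
\end{theo}

Let $\mathcal{A}=\langle A_\xi\mid\xi<\lambda\rangle$ be a refining system. If $\xi\le\eta$, $a\in A_\xi$, and $b\in A_\eta$, then $b\subseteq^*a$ or $b\perp a$. A \emph{branch} of $\mathcal{A}$ is a decreasing sequence $\langle a_\xi\mid\xi<\delta\rangle$ with $\delta\le\lambda$ and $a_\xi\in A_\xi$. It is \emph{maximal} if no branch properly extends it, and \emph{cofinal} if $\delta=\lambda$. An infinite set \emph{intersects} $\mathcal{A}$ if it is below a member of each~$A_\xi$, and $\mathcal{A}$ is \emph{normal} if no infinite set intersects it; equivalently, if every cofinal branch is a tower. So a regular $\lambda$ belongs to $\cofspec$ if and only if there is a normal distributivity matrix of height $\lambda$ all of whose maximal branches are cofinal.

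The following observations appear in~\cite{FKW}.

\begin{lemm}\label{lemm:basic}
Let $\mathcal{A}=\langle A_\xi\mid\xi<\lambda\rangle$ be a refining system of regular height.
\begin{enumerate}
\item If $\mathcal{A}$ is normal, then it is a distributivity matrix.
\item If $\bigcup_{\xi<\lambda}A_\xi$ is dense, then $\mathcal{A}$ is normal, and hence a base matrix.
\item If $\mathcal{A}$ is a distributivity matrix, then $\h\le\lambda\le\cc$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Each member of a common refinement would intersect $\mathcal{A}$.

(2) Given $x\in[\om]^\om$, there are $\xi$ and $a\in A_\xi$ with $a\subsetneq^*x$. Then $x$ is not below any member of~$A_\xi$.

(3) We have $\lambda\ge\h$ by definition. Suppose $\lambda>\cc$, and let $x\in[\om]^\om$. For each $\xi$ choose an infinite subset of $x$ which is below a member of~$A_\xi$. Some set is chosen for cofinally many $\xi$, and this set intersects~$\mathcal{A}$. So the sets intersecting $\mathcal{A}$ are dense, and a mad family of such sets is a common refinement.
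\end{proof}

For sequences of ordinals, $|\sigma|$ is the length of $\sigma$, and $\tau\unlhd\sigma$ means that $\tau$ is an initial segment of~$\sigma$.

\section{Base matrices of all regular heights}

Throughout this section, $\lambda$ is a regular cardinal with $\h\le\lambda\le\cc$, and $\langle N_\alpha\mid\alpha<\h\rangle$ is a base matrix as given by Theorem~\ref{theo:BPS}.

\subsection{Labelling a base tree}\label{subsec:labels}

\begin{proof}[Proof of Main Theorem~\ref{main}]
By Lemma~\ref{lemm:basic}, it is enough to find a refining system of height $\lambda$ whose union is dense.

By recursion on $\alpha<\h$, choose a mad family which refines $N_\alpha$ and all $H_\beta$ with $\beta<\alpha$, and obtain $H_\alpha$ from it by replacing each of its members $a$ by a mad family on $a$ of size~$\cc$. The families $H_\alpha$ are mad and pairwise disjoint, and $H:=\bigcup_{\alpha<\h}H_\alpha$ has the following properties:
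\begin{itemize}
\item $H$ is dense, and any two of its members are comparable or almost disjoint;
\item the members of $H$ above a given $a\in H_\alpha$ form a strictly decreasing sequence of length $\alpha+1$;
\item each $a\in H_\alpha$ has $\cc$ many \emph{successors}, i.e., members of $H_{\alpha+1}$ below it.
\end{itemize}
Distinct members of $H$ have disjoint sets of successors. As $\lambda\le\cc$, there is a function $\ell\colon H\to\lambda$ which maps the set of successors of each $a\in H$ onto~$\lambda$. For $\xi<\lambda$, let
\[
D_\xi:=\{a\in H\mid \ell(a)\ge\xi\},
\]
and let $A_\xi$ be the set of $\subseteq^*$-maximal members of~$D_\xi$.

Distinct members of $A_\xi$ are incomparable, hence almost disjoint. Each $a\in D_\xi$ is below a member of $A_\xi$, namely the first member of $D_\xi$ in the sequence of sets above~$a$. Since $D_\xi$ is dense by the choice of $\ell$, it follows that $A_\xi$ is mad. For $\xi\le\eta$ we have $A_\eta\subseteq D_\xi$, so it also follows that $A_\eta$ refines~$A_\xi$.

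Finally, let $a\in H$. Fewer than $\h$ members of $H$ are above $a$, and $\lambda\ge\h$ is regular, so some $\xi<\lambda$ is larger than all their labels. Take $b\in A_\xi$ which meets~$a$. Then $b$ is comparable with $a$ and not above $a$, so $b\subseteq^*a$. Hence $\bigcup_{\xi<\lambda}A_\xi$ is dense.
\end{proof}

\begin{rema}\label{rema:nobranch}
If $\lambda>\h$, this matrix has no cofinal branch: a chain in $H$ has at most $\h$ members, so $\ell$ is bounded on it.
\end{rema}

\subsection{Strict matrices}\label{subsec:strict}

In the matrix just constructed, one set can belong to many levels. Following Brendle~\cite{Brendle}, we call a refining system \emph{strict} if for all $\xi<\eta$ and $b\in A_\eta$ there is $a\in A_\xi$ with $b\subsetneq^*a$. He noted that there is a strict base matrix of height $\cc$ if $\cc\le\om_2$, and that in the Cohen and random models the regular heights of strict matrices are exactly $\om_1$ and~$\om_2$. We show that the obvious necessary condition for strictness is always sufficient, and that the same is true for the existence of a cofinal branch.

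\begin{theo}\label{theo:strict}
Let $\lambda$ be regular with $\h\le\lambda\le\cc$.
\begin{enumerate}
\item There is a strict distributivity matrix of height $\lambda$ if and only if $[\om]^\om$ contains strictly decreasing sequences of every length less than~$\lambda$. In this case there is a strict base matrix of height~$\lambda$.
\item There is a normal distributivity matrix of height $\lambda$ with a cofinal branch if and only if $\lambda\in\tspec$. In this case there is a strict base matrix of height $\lambda$ each of whose members lies on a cofinal branch.
\end{enumerate}
\end{theo}

\begin{proof}
In a strict matrix, the sets above a member of level $\xi$ form a strictly decreasing sequence of length $\xi+1$. In a normal matrix, a cofinal branch is a tower. So both conditions are necessary.

We prove sufficiency for both parts at once. Call a strictly decreasing sequence in $[\om]^\om$ \emph{suitable} if, for~(1), it is nonempty and has length less than $\lambda$, and if, for~(2), it is a tower of length~$\lambda$. For every $a\in[\om]^\om$ and $\xi<\lambda$, there is a suitable sequence of length greater than $\xi$ with first term~$a$. Indeed, any suitable sequence can be copied into $a$ by a bijection, and its first term can then be replaced by~$a$; for~(2), note that a tower of regular length has a strictly decreasing cofinal subsequence.

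By recursion on $\alpha<\h$, we choose a mad family $H_\alpha$ and, for each $a\in H_\alpha$, a suitable sequence $C_a$ with first term~$a$. Let $S_\alpha$ be the set of all terms of the sequences $C_a$ with $a\in H_\alpha$. At stage $\alpha$, consider for $\beta<\alpha$ the open set
\[
O_\beta:=\{x\in[\om]^\om\mid \forall c\in S_\beta\ (x\subsetneq^*c\ \text{ or }\ x\perp c)\}.
\]
It is dense. Given an infinite set, first shrink it to an infinite subset $x$ of some $b\in H_\beta$. If $x$ is not a pseudo-intersection of $C_b$, remove from $x$ the first term of $C_b$ which is not above~$x$. Any infinite set strictly below the result is in~$O_\beta$. So there is a mad family $H'_\alpha\subseteq\bigcap_{\beta<\alpha}O_\beta$ refining~$N_\alpha$. Obtain $H_\alpha$ by replacing each $a'\in H'_\alpha$ by a mad family on $a'$ of size~$\cc$. Since $\lambda\le\cc$, the sequences $C_a$ can be chosen such that
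\begin{equation}\label{eq:long}
\forall a'\in H'_\alpha\ \forall\xi<\lambda\ \exists a\in H_\alpha\ (a\subseteq a'\text{ and $C_a$ has length greater than $\xi$}).
\end{equation}

Let $S:=\bigcup_{\alpha<\h}S_\alpha$. Since $S_\alpha\subseteq O_\beta$ for $\beta<\alpha$, any two distinct members of $S$ are almost disjoint or strictly comparable; if they are comparable and come from different stages, the later one is the smaller. Let $s\in S_\alpha$. For $\beta\le\alpha$, the members of $S_\beta$ strictly above $s$ form an initial segment of a single sequence~$C_b$. This segment has the pseudo-intersection $s$, so its length is less than~$\lambda$. Therefore the members of $S$ strictly above $s$ are well-ordered by $\supseteq^*$, and their order type, the \emph{rank} of $s$, is a sum of $\alpha+1$ ordinals less than~$\lambda$. As $\alpha<\h\le\lambda$ and $\lambda$ is regular, the rank is less than~$\lambda$.

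Let $A_\xi$ be the set of members of $S$ of rank~$\xi$. This is an almost disjoint family, and each member of $S$ of larger rank is strictly below a member of~$A_\xi$. Let $x\in[\om]^\om$ and $\xi<\lambda$. Since the mad families $H'_\alpha$ refine the $N_\alpha$, their union is dense. By~\eqref{eq:long}, there is an $s\in S$ below $x$ of rank at least~$\xi$. So $A_\xi$ is mad and $S$ is dense, which shows that $\langle A_\xi\mid\xi<\lambda\rangle$ is a strict base matrix. In case~(2), the terms of each $C_a$ have ranks cofinal in $\lambda$, so they lie on a cofinal branch.
\end{proof}

\begin{coro}
There is a strict base matrix of every regular height $\lambda$ with $\h\le\lambda\le\min(\bfrak^+,\cc)$.
\end{coro}

\begin{proof}
Let $\langle f_i\mid i<\bfrak\rangle$ be $<^*$-increasing in $\om^\om$. The sets $c_i:=\{(n,k)\mid k\ge f_i(n)\}$ form a strictly decreasing sequence of length $\bfrak$ on the countable set $\om\times\om$. We obtain every length $\gamma$ with $\bfrak<\gamma<\bfrak^+$ by induction. Write $\gamma=\sum_{i<\theta}\gamma_i$ with $\theta\le\bfrak$ and $\gamma_i<\gamma$, and choose strictly decreasing sequences $\langle d^i_\zeta\mid\zeta<\gamma_i\rangle$ of infinite subsets of $c_i\setminus c_{i+1}$. The sets $c_{i+1}\cup d^i_\zeta$, ordered lexicographically by $(i,\zeta)$, are strictly decreasing. Now apply Theorem~\ref{theo:strict}(1).
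\end{proof}

\section{Making all maximal branches cofinal}\label{sec:cofinal}

In this section we prove Theorem~\ref{theo:char}. Fix a regular uncountable cardinal~$\lambda$.

\subsection{Trees of towers}

\begin{defi}
A \emph{copy of $2^{<\lambda}$} is a family $\langle u_s\mid s\in2^{<\lambda}\rangle$ in $[\om]^\om$ such that $u_t\subseteq^*u_s$ if $s\unlhd t$, and $u_s\perp u_t$ if $s$ and $t$ are incomparable. It is a \emph{tree of towers of height $\lambda$} if $\langle u_{z\restr\xi}\mid\xi<\lambda\rangle$ is a tower for every $z\in2^\lambda$.
\end{defi}

Together with Lemma~\ref{lemm:basic}(3), the next lemma gives the easy parts of Theorem~\ref{theo:char}.

\begin{lemm}\label{lemm:necessary}
If $\lambda\in\cofspec$, then there is a tree of towers of height~$\lambda$. If there is a copy of $2^{<\lambda}$, then $2^{<\lambda}=\cc$ and $\lambda\le\cf(\cc)$.
\end{lemm}

\begin{proof}
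Let $\langle A_\xi\mid\xi<\lambda\rangle$ witness $\lambda\in\cofspec$. We choose $\xi_s<\lambda$ and $u_s\in A_{\xi_s}$ by recursion on $|s|$, starting with any member of~$A_0$. Given $u_s$, normality yields a $\xi>\xi_s$ such that $u_s$ is not below any member of~$A_\xi$. As $A_\xi$ is mad, two distinct members of $A_\xi$ meet $u_s$, and both are below~$u_s$. Let them be $u_{s\concat0}$ and $u_{s\concat1}$, and let $\xi_{s\concat0}=\xi_{s\concat1}=\xi$. If $|s|$ is a limit, let $\xi_s:=\sup_{i<|s|}\xi_{s\restr i}<\lambda$. The sets $u_{s\restr i}$ for $i<|s|$ determine a branch of length~$\xi_s$. It is not maximal, so some $u_s\in A_{\xi_s}$ is below all of them. Each $z\in2^\lambda$ determines a cofinal branch in the same way, so we get a tree of towers.

Given a copy of $2^{<\lambda}$ and an infinite cardinal $\theta<\lambda$, the sets $u_s$ with $|s|=\theta$ are pairwise distinct. So $2^\theta=\cc$, and $\cf(\cc)>\theta$ by K\"onig's theorem.
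\end{proof}

\subsection{Sets which leave the tree}

For the converse we pass to a wider tree. Let $\Sigma$ be the set of sequences of successor length in~$\cc^{<\lambda}$. A \emph{wide tree of towers} is a family $\langle v_\sigma\mid\sigma\in\Sigma\rangle$ in $[\om]^\om$ such that $v_\sigma\subseteq^*v_\tau$ if $\tau\unlhd\sigma$, such that $v_\sigma\perp v_\tau$ if $\sigma$ and $\tau$ are incomparable, and such that $\langle v_{z\restr(\xi+1)}\mid\xi<\lambda\rangle$ is a tower for every $z\in\cc^\lambda$.

\begin{defi}
A set $w\in[\om]^\om$ \emph{leaves} such a tree \emph{at} $\rho\in\cc^{<\lambda}$ if $w\subseteq^*v_\sigma$ for all $\sigma\in\Sigma$ with $\sigma\unlhd\rho$, and $w\perp v_\sigma$ for all other $\sigma\in\Sigma$. It \emph{leaves the tree} if it does so at some~$\rho$.
\end{defi}

If $w$ satisfies the first requirement, then the second is equivalent to $w\perp v_{\rho\concat i}$ for all $i<\cc$. This is because a node incomparable with $\rho$ is incomparable with an initial segment of $\rho$ of successor length.

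\begin{lemm}\label{lemm:leave}
If there is a tree of towers of height $\lambda$, then there is a wide tree of towers such that the sets which leave it are dense.
\end{lemm}

\begin{proof}
Let $\langle u_s\mid s\in2^{<\lambda}\rangle$ be a tree of towers. Identify $\cc$ with $2^\om$, and for $\sigma\in\Sigma$ let $v_\sigma:=u_s$, where $s\in2^{\om\cdot|\sigma|}$ is the concatenation of the entries of~$\sigma$. This is a wide tree of towers, and we are going to thin it out.

Call $x\in[\om]^\om$ \emph{bad} if no infinite subset of $x$ leaves the tree. The following claim uses a familiar Cantor scheme argument; compare the crucial lemma of~\cite{Brendle}.

\begin{clai*}
If $x$ is bad, then there are at least $\cc$ many $\rho\in\cc^{<\lambda}$ such that $x$ meets $v_{\rho\concat i}$ for some $i<\cc$.
\end{clai*}

\begin{proof}
For $y\in[x]^\om$, let $\rho(y)$ be the union of the chain $\{\sigma\in\Sigma\mid y\subseteq^*v_\sigma\}$. Since branches of length $\lambda$ are towers, $|\rho(y)|<\lambda$. As $y$ does not leave at $\rho(y)$, it meets some $v_{\rho(y)\concat i}$. So it is enough to show that $\rho(y)$ takes $\cc$ many values.

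The set $y\setminus v_{\rho(y)\concat i}$ is infinite by the definition of $\rho(y)$, and it does not leave at $\rho(y)$ either. So $y$ also meets $v_{\rho(y)\concat j}$ for some $j\ne i$. Starting from $y_{\langle\rangle}:=x$, we can therefore choose infinite sets $y_s$ for $s\in2^{<\om}$ such that $y_{s\concat0}=y_s\cap v_\sigma$ and $y_{s\concat1}=y_s\cap v_\tau$ for some incomparable $\sigma,\tau\in\Sigma$. For $z\in2^\om$, let $y_z\subseteq x$ be a pseudo-intersection of $\langle y_{z\restr n}\mid n<\om\rangle$. The sequences $\rho(y_z)$ are pairwise incomparable.
\end{proof}

There are at most $\cc$ bad sets. By the claim, we can recursively assign to the bad sets $x$ pairwise distinct nodes $\rho_x$, together with $i_x<\cc$, such that $x$ meets $v_{\sigma_x}$ for $\sigma_x:=\rho_x\concat i_x$. Let $S$ be the set of sequences in $\cc^{<\lambda}$ which have no $\sigma_x$ as an initial segment. Then $S$ contains the empty sequence, it is closed under initial segments and under increasing unions of length less than $\lambda$, and each of its nodes keeps all but at most one of its immediate successors. So $S$ is isomorphic to $\cc^{<\lambda}$, and after reindexing, $\langle v_\sigma\mid\sigma\in S\cap\Sigma\rangle$ is a wide tree of towers.

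A set which leaves the old tree at $\rho$ leaves the new tree at the longest initial segment of $\rho$ in~$S$. This takes care of all $x$ which are not bad. If $x$ is bad, then each node of $S$ is an initial segment of $\sigma_x$ or incomparable with it. Hence $x\cap v_{\sigma_x}$ leaves the new tree at the longest initial segment of $\sigma_x$ in~$S$.
\end{proof}

\subsection{Turning the levels into mad families}

The levels of a wide tree of towers need not be maximal. We fill in what is missing with matrices from Main Theorem~\ref{main}. These may have maximal branches which are not cofinal, so we do not add their members as new nodes. We attach each of them to a node of the given tree, where every short branch has a continuation.

\begin{proof}[Proof of Theorem~\ref{theo:char}]
It remains to show that $\lambda\in\cofspec$ if $\lambda\ge\h$ and there is a tree of towers of height~$\lambda$. Note that $\lambda\le\cc$ by Lemma~\ref{lemm:necessary}. Let $\langle v_\sigma\mid\sigma\in\Sigma\rangle$ be as in Lemma~\ref{lemm:leave}, and let $W$ be a mad family of sets which leave it. Say that $w\in W$ leaves at $\rho_w$, and put $\delta_w:=|\rho_w|$.

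For each $w\in W$, Main Theorem~\ref{main} gives a base matrix of height $\lambda$ on~$w$. Discard its levels before $\delta_w$, and replace level $\delta_w$ by~$\{w\}$. We obtain a refining sequence $\langle M^w_\xi\mid\delta_w\le\xi<\lambda\rangle$ of mad families on $w$ such that $M^w_{\delta_w}=\{w\}$ and no infinite set is below a member of each~$M^w_\xi$. For $\xi<\lambda$, let
\[
E_\xi:=\{v_\sigma\mid\sigma\in\cc^{\xi+1}\}\cup\bigcup\{M^w_\xi\mid w\in W,\ \delta_w\le\xi\}.
\]
This family is almost disjoint, because $w\perp v_\sigma$ whenever $|\sigma|>\delta_w$. It is also maximal. Indeed, any infinite $x$ meets some $w\in W$. If $\delta_w\le\xi$, then $x$ meets a member of $M^w_\xi$, and otherwise $x$ meets $v_{\rho_w\restr(\xi+1)}$.

Fix injections $i,j\colon[\om]^\om\to\cc$ with disjoint ranges. Suppose $w\in W$, $\delta_w\le\xi<\lambda$, and $m\in M^w_\xi$. For $\delta_w\le\zeta\le\xi$, let $m_\zeta$ be the member of $M^w_\zeta$ above~$m$. Define $e(w,\xi,m)\in\cc^{\xi+1}$ by
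\[
e(w,\xi,m)(\zeta):=
\begin{cases}
\rho_w(\zeta)&\text{if }\zeta<\delta_w,\\
i(w)&\text{if }\zeta=\delta_w,\\
j(m_\zeta)&\text{if }\delta_w<\zeta\le\xi.
\end{cases}
\]
The map $e$ is injective: the length of $e(w,\xi,m)$ determines $\xi$, the last of its entries in the range of $i$ determines $w$, and its final entry determines~$m$. For $\sigma\in\Sigma$, let
\[
a_\sigma:=
\begin{cases}
v_\sigma\cup m&\text{if }\sigma=e(w,\xi,m),\\
v_\sigma&\text{if $\sigma$ is not in the range of $e$},
\end{cases}
\]
and let $A_\xi:=\{a_\sigma\mid\sigma\in\cc^{\xi+1}\}$. We check that $\langle A_\xi\mid\xi<\lambda\rangle$ is as required.

\emph{The levels are mad.} The family $A_\xi$ is obtained from the mad family $E_\xi$ by partitioning it into classes with one or two members and taking the union of each class.

\emph{The system is refining.} Let $\sigma\in\cc^{\xi+1}$, $\zeta\le\xi$, and $\tau:=\sigma\restr(\zeta+1)$. We claim that $a_\sigma\subseteq^*a_\tau$. Clearly $v_\sigma\subseteq^*v_\tau$. Suppose $\sigma=e(w,\xi,m)$. If $\zeta<\delta_w$, then $\tau\unlhd\rho_w$, so $m\subseteq w\subseteq^*v_\tau$. Otherwise $\tau=e(w,\zeta,m_\zeta)$, so $m\subseteq^*m_\zeta\subseteq a_\tau$.

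\emph{All maximal branches are cofinal.} By the previous two paragraphs, a branch of length $\delta<\lambda$ has the form $\langle a_{\rho\restr(\xi+1)}\mid\xi<\delta\rangle$ for some $\rho\in\cc^\delta$. It can be extended by~$a_{\rho\concat0}$.

\emph{The system is normal.} Suppose $x$ intersects it. Shrinking $x$, we may assume that $x\subseteq w$ for some $w\in W$. Let $\delta_w\le\xi<\lambda$, and take $\sigma\in\cc^{\xi+1}$ with $x\subseteq^*a_\sigma$. The only members of $E_\xi$ which meet $w$ are those of $M^w_\xi$. Hence $a_\sigma=v_\sigma\cup m$ for some $m\in M^w_\xi$, and $x\subseteq^*m$. As $\xi$ was arbitrary, this contradicts the choice of the families~$M^w_\xi$.
\end{proof}

\section{Forcing trees of towers}\label{sec:forcing}

This section contains the proof of Theorem~\ref{theo:forcing}. Fix $K$, $\nu$, and $\mu$ as in that theorem, in a ground model~$V$. Let $L$ be the set of regular uncountable cardinals below $\nu$ which are not in~$K$. We add a tree of towers of each height in $K$, and we destroy all towers whose length is in~$L$. By Theorem~\ref{theo:char}, the forcing does not have to deal with mad families.

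The trees are added one node at a time, by Mathias forcings similar to those in \cite[Section~6.1]{FKW}. Forcing towers of some lengths while excluding others goes back to Dordal~\cite{Dordal89}.

\subsection{The iteration}

Let $\delta$ be the ordinal product $\mu\cdot\nu$; it has cardinality $\mu$ and cofinality~$\nu$. We define a finite support iteration $\langle\PP_\alpha,\dot\QQ_\alpha\mid\alpha<\delta\rangle$ with limit $\PP_\delta$, and write $G_\alpha$ for the generic filter on~$\PP_\alpha$.

At stage $\alpha$ we will specify an index set $I_\alpha\in V$ and, in $V[G_\alpha]$, a family $\langle x^\alpha_i\mid i\in I_\alpha\rangle$ of subsets of~$\om$. For finite $F\subseteq I_\alpha$, let $X_\alpha(F):=\bigcap_{i\in F}x^\alpha_i$, with $X_\alpha(\emptyset)=\om$. The forcing $\QQ_\alpha$ consists of all pairs $(s,F)\in2^{<\om}\times[I_\alpha]^{<\om}$, where $(s',F')\le(s,F)$ if
\begin{itemize}
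\item $s\unlhd s'$,
\item $k\in X_\alpha(F)$ whenever $|s|\le k<|s'|$ and $s'(k)=1$, and
\item $X_\alpha(F')\setminus|s'|\subseteq X_\alpha(F)$.
\end{itemize}
We call $s$ the \emph{stem}. Appending zeros to the stem and enlarging $F$ both strengthen a condition. In particular $\QQ_\alpha$ is $\sigma$-centered, so $\PP_\delta$ has the c.c.c. The union of the stems in the generic filter is the characteristic function of a set $u_\alpha\subseteq\om$, and $(s,F)$ forces $u_\alpha\setminus|s|\subseteq X_\alpha(F)$. Hence
\begin{equation}\label{eq:generic}
u_\alpha\subseteq^*x^\alpha_i\quad\text{for all }i\in I_\alpha.
\end{equation}

Each stage $\alpha$ is assigned, in $V$, a cardinal $\theta_\alpha\in K\cup L$. For $\theta\in K$, let $T_\theta:=\{\alpha<\delta\mid\theta_\alpha=\theta\}$, and let $T:=\bigcup_{\theta\in K}T_\theta$. Along the iteration we build a tree order $\prec$ on $T$, with many roots. It is contained in the order of the ordinals, and members of different $T_\theta$ are incomparable. A \emph{path} is a $\prec$-chain which is closed under $\prec$-predecessors; it may be empty. There are two kinds of stages.

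\emph{Case $\theta_\alpha\in K$.} We are given a $\PP_\alpha$-name $\dot B_\alpha$ for a path in $T_{\theta_\alpha}\cap\alpha$ of order type less than~$\theta_\alpha$. We declare $B_\alpha$ to be the set of $\prec$-predecessors of $\alpha$, and call its order type the \emph{height} of~$\alpha$. Let $I_\alpha:=T\cap\alpha$, and for $\beta\in I_\alpha$ let
\[
x^\alpha_\beta:=\begin{cases}u_\beta&\text{if }\beta\in B_\alpha,\\ \om\setminus u_\beta&\text{otherwise.}\end{cases}
\]

\emph{Case $\theta_\alpha\in L$.} Let $I_\alpha:=\theta_\alpha$. We are given a $\PP_\alpha$-name for a decreasing sequence $\langle x^\alpha_i\mid i<\theta_\alpha\rangle$ of infinite sets. Since all $X_\alpha(F)$ are infinite, $u_\alpha$ is infinite, so it is a pseudo-intersection of this sequence.

The underlying sets of the iterands belong to $V$. So we may, as usual, take $\PP_\alpha$ to be the set of all finite partial functions $p$ on $\alpha$ with values
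\[
p(\beta)=(s^p_\beta,F^p_\beta)\in2^{<\om}\times[I_\beta]^{<\om},
\]
where $q\le p$ if $\dom(p)\subseteq\dom(q)$ and $q\restr\beta\Vdash q(\beta)\le p(\beta)$ for all $\beta\in\dom(p)$. In particular $|\PP_\alpha|\le\mu$.

It remains to describe the bookkeeping. For $i<\nu$, consider the pairs consisting of a cardinal $\theta\in K\cup L$ and a nice $\PP_{\mu\cdot i}$-name of size less than $\nu$ which is forced to be a path in $T_\theta\cap\mu\cdot i$ of order type less than $\theta$ (if $\theta\in K$), or a decreasing $\theta$-sequence of infinite sets (if $\theta\in L$). There are at most $\mu^{<\nu}=\mu$ such pairs. We use each of them at $\mu$ many stages of the interval $[\mu\cdot i,\mu\cdot(i+1))$. By the c.c.c.\ and $\cf(\delta)=\nu$, every such path or sequence in $V[G_\delta]$ has a name of this kind for some~$i$. Therefore $V[G_\delta]$ satisfies:
\begin{itemize}
\item[(a)] for $\theta\in K$, each path in $T_\theta$ of order type less than $\theta$ is equal to $B_\alpha$ for $\mu$ many $\alpha\in T_\theta$;
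\item[(b)] there is no tower whose length is in $L$.
\end{itemize}

\subsection{Determined conditions}

We begin with a criterion for compatibility.

\begin{lemm}\label{lemm:compatible}
Let $q,r\in\PP_\delta$. Suppose that for each $\alpha\in\dom(q)\cap\dom(r)$, either $s^q_\alpha=s^r_\alpha$ or $r\restr\alpha\Vdash r(\alpha)\le q(\alpha)$. Then $q$ and $r$ are compatible.
\end{lemm}

\begin{proof}
Define $p$ on $\dom(q)\cup\dom(r)$ as follows. At a common coordinate $\alpha$, take $(s^q_\alpha,F^q_\alpha\cup F^r_\alpha)$ if the stems agree, and $r(\alpha)$ otherwise. At any other coordinate, take the one value available. By induction on $\alpha$, we have $p\restr\alpha\le q\restr\alpha,r\restr\alpha$.
\end{proof}

\begin{defi}
For $p\in\PP_\delta$, let $D^p:=\dom(p)\cap T$. We say that $p$ has \emph{length $n$} if $|s^p_\alpha|=n$ for all $\alpha\in D^p$. We call $p$ \emph{determined} if for each $\alpha\in D^p$ we have $F^p_\alpha\subseteq D^p$, and there is a set $B^p_\alpha$ such that
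\[
p\restr\alpha\Vdash F^p_\alpha\cap\dot B_\alpha=B^p_\alpha.
\]
Let $p$ be determined and $Z\subseteq D^p$. We call $Z$ \emph{closed} if $B^p_\alpha\subseteq Z$ for all $\alpha\in Z$, and \emph{admissible} for $p$ if $F^p_\alpha\cap Z=B^p_\alpha$ for all $\alpha\in Z$. The least closed superset of $Z$ is denoted by $\cl_p(Z)$.
\end{defi}

The determined conditions are dense in each~$\PP_\beta$. This follows by induction on $\alpha=\max\dom(p)$: if $\alpha\in T$, first strengthen $p\restr\alpha$ in $\PP_\alpha$ so that its domain contains $F^p_\alpha$ and it decides $F^p_\alpha\cap\dot B_\alpha$; then, in either case, extend $p\restr\alpha$ to a determined condition in~$\PP_\alpha$. By appending zeros to stems, a condition can be given any sufficiently large length, and it stays determined if it was so.

Note that admissible sets are closed, and that closed subsets of admissible sets are admissible. Moreover,
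\begin{equation}\label{eq:closure}
\text{for each $\beta\in\cl_p(Z)$ there is $\alpha\in Z$ with $p\Vdash\beta\preceq\alpha$.}
\end{equation}
The admissible sets describe how the stems of a determined condition can be continued:

\begin{lemm}\label{lemm:admissible}
Let $p$ be determined and of length $n$.
\begin{enumerate}
\item $p$ forces that $\{\alpha\in D^p\mid k\in u_\alpha\}$ is admissible for $p$ for every $k\ge n$.
\item Let $Z_k$ be admissible for $p$ for $n\le k<n'$. Obtain $q$ from $p$ by extending the stem at each $\alpha\in D^p$ to length $n'$, where $s^q_\alpha(k)=1$ if and only if $\alpha\in Z_k$. Then $q\le p$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $\alpha\in D^p$, the condition $p\restr\alpha$ forces
\begin{equation}\label{eq:X}
k\in X_\alpha(F^p_\alpha)\iff\{\beta\in F^p_\alpha\mid k\in u_\beta\}=B^p_\alpha.
\end{equation}
Since $p$ forces $u_\alpha\setminus n\subseteq X_\alpha(F^p_\alpha)$, this gives~(1). For~(2), we show $q\restr\alpha\le p\restr\alpha$ by induction on~$\alpha$. Assume this holds for some $\alpha\in D^p$, and let $s^q_\alpha(k)=1$ with $k\ge n$, i.e., $\alpha\in Z_k$. Then $q\restr\alpha$ forces $\{\beta\in F^p_\alpha\mid k\in u_\beta\}=F^p_\alpha\cap Z_k=B^p_\alpha$, and hence $k\in X_\alpha(F^p_\alpha)$ by~\eqref{eq:X}. So $q\restr\alpha\Vdash q(\alpha)\le p(\alpha)$.
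\end{proof}

\begin{lemm}\label{lemm:tree}
In $V[G_\delta]$, the following hold for all $\alpha,\beta\in T$: the set $u_\alpha$ is infinite; if $\beta\prec\alpha$, then $u_\alpha\subseteq^*u_\beta$; and if $\alpha$ and $\beta$ are $\preceq$-incomparable, then $u_\alpha\perp u_\beta$.
\end{lemm}

\begin{proof}
The last two statements follow from~\eqref{eq:generic}. For the first, let $p$ be determined and of length $n$, with $\alpha\in D^p$. Since $n$ can be taken arbitrarily large, it suffices to find $q\le p$ forcing $n\in u_\alpha$. By Lemma~\ref{lemm:admissible}(2), we only have to show that $Z:=\cl_p(\{\alpha\})$ is admissible. Let $\beta\in Z$ and $\gamma\in F^p_\beta\cap Z$. By~\eqref{eq:closure}, $p$ forces $\beta,\gamma\preceq\alpha$. Since $\gamma<\beta$, it forces $\gamma\prec\beta$, so $\gamma\in B^p_\beta$. The inclusion $B^p_\beta\subseteq F^p_\beta\cap Z$ holds because $Z$ is closed.
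\end{proof}

The next lemma is the place where we use that $K$ and $L$ are disjoint.

\begin{lemm}\label{lemm:delta}
Let $\theta\in K$, $\beta\le\delta$, and $|J|=\theta$, and let $p_\xi\in\PP_\beta$ for $\xi\in J$. Then there are a set $J'\subseteq J$ of size $\theta$ and determined conditions $q_\xi\le p_\xi$ in $\PP_\beta$, for $\xi\in J'$, such that the domains of the $q_\xi$ form a $\Delta$-system with some root $R$, and for each $\alpha\in R\setminus T$ the value $q_\xi(\alpha)$ does not depend on~$\xi$.
\end{lemm}

\begin{proof}
We use induction on $\beta$; the case $\beta=0$ is trivial. To \emph{thin out} means to pass to a subset of $J$ of size~$\theta$.

Let $\beta$ be a limit. We may assume that the $p_\xi$ are determined and, after thinning out, that their domains form a $\Delta$-system. Choose $\alpha<\beta$ above its root. The induction hypothesis, applied to the $p_\xi\restr\alpha$, gives conditions~$q'_\xi$. The sets $\dom(p_\xi)\setminus\alpha$ are pairwise disjoint, so the conditions $q_\xi:=q'_\xi\cup p_\xi\restr[\alpha,\beta)$ are as required.

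Let $\beta=\alpha+1$. We may assume that $\alpha\in\dom(p_\xi)$ for all $\xi$; write $p_\xi(\alpha)=(s_\xi,F_\xi)$. We first prepare the conditions.
\begin{itemize}
\item If $\alpha\in T$, strengthen each $p_\xi\restr\alpha$ so that its domain contains $F_\xi$ and it decides $F_\xi\cap\dot B_\alpha$.
\item If $\alpha\notin T$ and $\theta_\alpha<\theta$, thin out so that $p_\xi(\alpha)$ is constant.
\item If $\alpha\notin T$ and $\theta_\alpha>\theta$, choose $i<\theta_\alpha$ above $\bigcup_{\xi}F_\xi$. Strengthen each $p_\xi\restr\alpha$ so that it forces $x^\alpha_i\setminus l_\xi\subseteq X_\alpha(F_\xi)$ for some $l_\xi\in\om$. Let $s'_\xi$ be $s_\xi$ followed by $l_\xi$ zeros. Replacing $p_\xi(\alpha)$ by $(s'_\xi,\{i\})$ strengthens~$p_\xi$. Now thin out so that $p_\xi(\alpha)$ is constant.
\end{itemize}
These cases are exhaustive, since $\theta_\alpha\in L$ for $\alpha\notin T$. In each of them, apply the induction hypothesis to the $p_\xi\restr\alpha$, and append $p_\xi(\alpha)$ to the resulting conditions.
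\end{proof}

\subsection{Long paths give towers}

The following lemma yields the towers and the upper bound on $\bfrak$ at the same time.

\begin{lemm}\label{lemm:key}
In $V[G_\delta]$, let $\theta\in K$, let $P\subseteq T_\theta$ be a path of order type $\theta$, and let $g\in\om^\om$. Then there is $\alpha\in P$ such that $u_\alpha\cap[k,g(k))=\emptyset$ for infinitely many~$k$.
\end{lemm}

\begin{proof}
Assume that some condition forces $\dot P$ and $\dot g$ to be a counterexample. For each $\xi<\theta$, choose a stronger condition $p_\xi$, an ordinal $\alpha_\xi\in\dom(p_\xi)\cap T_\theta$, and $m_\xi\in\om$, such that $p_\xi$ forces that $\alpha_\xi$ is the member of $\dot P$ of height $\xi$ and that
\begin{equation}\label{eq:hits}
u_{\alpha_\xi}\cap[k,\dot g(k))\ne\emptyset\quad\text{for all }k\ge m_\xi.
\end{equation}
Lemma~\ref{lemm:delta} gives a set $J\subseteq\theta$ of size $\theta$, determined conditions $q_\xi\le p_\xi$ for $\xi\in J$, and a root~$R$. By appending zeros to the stems at coordinates in $T$, we give each $q_\xi$ a length which is at least~$m_\xi$. There are only countably many possibilities for the finite data below, so by shrinking $J$ we may assume:
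\begin{itemize}
\item all $q_\xi$ have the same length $n$;
\item for $\zeta,\xi\in J$ there is an increasing bijection $\pi\colon D^{q_\zeta}\to D^{q_\xi}$, it is the identity on $R\cap T$, and for all $\alpha\in D^{q_\zeta}$,
\[
s^{q_\xi}_{\pi(\alpha)}=s^{q_\zeta}_\alpha,\qquad
F^{q_\xi}_{\pi(\alpha)}=\pi[F^{q_\zeta}_\alpha],\qquad
B^{q_\xi}_{\pi(\alpha)}=\pi[B^{q_\zeta}_\alpha].
\]
\end{itemize}
Every member of $T_\theta$ is forced to have height less than~$\theta$. By the c.c.c., there is $\xi^*<\theta$ such that all members of the finite set $R\cap T_\theta$ are forced to have height less than~$\xi^*$.

Fix $\zeta\in J$. Choose $r\le q_\zeta$ and $n'>n$ such that $r$ has length $n'$ and forces $\dot g(n)\le n'$. Then choose $\xi\in J$ with $\xi\ge\xi^*$ and $\dom(q_\xi)\cap\dom(r)=R$, and let $\pi\colon D^{q_\zeta}\to D^{q_\xi}$ be as above. We are going to extend the stems of $q_\xi$ so that they agree with those of $r$ on $R\cap T$, while the stem at $\alpha_\xi$ receives only zeros.

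For $n\le k<n'$, let $Y_k:=\{\alpha\in D^{q_\zeta}\mid s^r_\alpha(k)=1\}$. By Lemma~\ref{lemm:admissible}(1), $Y_k$ is admissible for $q_\zeta$, so $\pi[Y_k]$ is admissible for~$q_\xi$. Also $\pi[Y_k]\cap R=Y_k\cap R$. Let
\[
Z_k:=\cl_{q_\xi}(Y_k\cap R).
\]
This is a closed subset of $\pi[Y_k]$. Hence $Z_k$ is admissible for $q_\xi$, and $Z_k\cap R=Y_k\cap R$. Furthermore, $\alpha_\xi\notin Z_k$. Otherwise, by~\eqref{eq:closure}, $q_\xi$ would force $\alpha_\xi\preceq\beta$ for some $\beta\in R\cap T$; then $\beta\in T_\theta$, and $q_\xi$ would force the height of $\beta$ to be at least $\xi\ge\xi^*$.

Let $q\le q_\xi$ be obtained from the sets $Z_k$ as in Lemma~\ref{lemm:admissible}(2). Then $q$ forces $u_{\alpha_\xi}\cap[n,n')=\emptyset$. For $\alpha\in R\cap T$ we have $s^q_\alpha=s^r_\alpha$. For $\alpha\in R\setminus T$ we have $q(\alpha)=q_\xi(\alpha)=q_\zeta(\alpha)$, so $r\restr\alpha\Vdash r(\alpha)\le q(\alpha)$. By Lemma~\ref{lemm:compatible}, $q$ and $r$ have a common extension. It forces $u_{\alpha_\xi}\cap[n,\dot g(n))=\emptyset$, which contradicts~\eqref{eq:hits} because $n\ge m_\xi$.
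\end{proof}

\subsection{The spectrum in the final model}

We still have to exclude the heights above~$\nu$.

\begin{lemm}\label{lemm:nocopy}
In $V[G_\delta]$, there is no copy of $2^{<\lambda}$ for any regular $\lambda>\nu$.
\end{lemm}

\begin{proof}
For $i<\nu$, let $V_i:=V[G_{\mu\cdot i}]$. Every countable sequence of reals belongs to some~$V_i$. No $V_i$ contains all reals: for $\alpha\in T$ with $\alpha\ge\mu\cdot i$, the set $u_\alpha$ is infinite, and appending zeros to stems shows that it has no infinite subset in~$V_i$.

Suppose $\langle v_s\mid s\in2^{<\lambda}\rangle$ is a copy. We build a $\unlhd$-increasing sequence of nodes $s_i\in2^{\om\cdot i}$ for $i\le\nu$, taking unions at limits. Given $s_i$, choose $j\ge i$ such that $\langle v_{s_i\concat t}\mid t\in2^{<\om}\rangle\in V_j$, choose $z\in2^\om\setminus V_j$, and let $s_{i+1}:=s_i\concat z$. If $x$ is an infinite set below $v_{s_{i+1}}$, then
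\[
z=\bigcup\{t\in2^{<\om}\mid x\subseteq^*v_{s_i\concat t}\},
\]
so $x\notin V_j$, and hence $x\notin V_i$. Since $|s_\nu|=\nu<\lambda$, the set $v_{s_\nu}$ is defined. It belongs to no $V_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:forcing}]
Work in $V[G_\delta]$. Counting nice names gives $\cc\le\mu$. By~(a), applied to the empty path, and Lemma~\ref{lemm:tree}, there is an almost disjoint family of size~$\mu$. So $\cc=\mu$.

Let $\theta\in K$. Using~(a), choose $\alpha_s\in T_\theta$ for $s\in2^{<\theta}$ by recursion on $|s|$, such that $B_{\alpha_s}=\{\alpha_{s\restr\xi}\mid\xi<|s|\}$ and $\alpha_{s\concat0}\ne\alpha_{s\concat1}$. By Lemma~\ref{lemm:tree}, $\langle u_{\alpha_s}\mid s\in2^{<\theta}\rangle$ is a copy of~$2^{<\theta}$. For $z\in2^\theta$, the set $P:=\{\alpha_{z\restr\xi}\mid\xi<\theta\}$ is a path of order type~$\theta$. By Lemma~\ref{lemm:key}, the functions
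\[
k\mapsto\min(u_\alpha\setminus k)\qquad(\alpha\in P)
\]
form an unbounded family. In particular $\bfrak\le\theta$. If $x$ were a pseudo-intersection of $\{u_\alpha\mid\alpha\in P\}$, then $k\mapsto\min(x\setminus k)$ would bound this family. So our copy is a tree of towers.

All regular uncountable cardinals below $\min K$ are in $L$, so (b) gives $\tfrak\ge\min K$. Hence $\tfrak=\h=\bfrak=\min K$, and Theorem~\ref{theo:char} yields $K\subseteq\cofspec$. Conversely, if $\lambda\in\cofspec$, then $\lambda$ is uncountable and there is a tree of towers of height~$\lambda$. So $\lambda\le\nu$ by Lemma~\ref{lemm:nocopy}, and $\lambda\notin L$ by~(b). Thus $\lambda\in K$.
\end{proof}

\section{Further discussion and questions}\label{sec:discussion}

\subsection{Cofinal branches}

Let $\lambda$ be regular with $\h<\lambda\le\cc$. There is always a base matrix of height $\lambda$ without cofinal branches (Remark~\ref{rema:nobranch}). There is one with a cofinal branch through each member exactly if $\lambda\in\tspec$ (Theorem~\ref{theo:strict}). On the other hand, Fischer, Koelbing, and Wohofsky~\cite{Games} proved that every base matrix of height $\lambda$ has a maximal branch which is not cofinal. So for $\lambda>\h$, the matrix in Theorem~\ref{theo:char} cannot be a base matrix.

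A tree of towers provides both a tower of length $\lambda$ and a copy of~$2^{<\lambda}$. In many cases it is enough to have these two objects separately.

\begin{prop}\label{prop:simple}
Let $\lambda\ge\h$ be regular, and assume that there is a copy of~$2^{<\lambda}$. Then each of the following implies $\lambda\in\cofspec$:
\begin{enumerate}
\item $2^\lambda>\cc$,
\item $\lambda\in\tspec$ and $\lambda<\bfrak$,
\item $\lambda\in\tspec$ and $\lambda\ge\dfrak$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\langle u_s\mid s\in2^{<\lambda}\rangle$ be a copy. By Theorem~\ref{theo:char}, it suffices to find a tree of towers of height~$\lambda$.

(1) Pseudo-intersections of distinct branches are almost disjoint, so at most $\cc$ branches of length $\lambda$ fail to be towers. For $z\in2^\lambda$ and $s\in2^{<\lambda}$, let $s*z$ be the sequence of length $2\cdot|s|$ with entry $s(\xi)$ at $2\cdot\xi$ and entry $z(\xi)$ at $2\cdot\xi+1$. The $2^\lambda$ copies $\langle u_{s*z}\mid s\in2^{<\lambda}\rangle$ use pairwise disjoint sets of branches of length $\lambda$, so one of them is a tree of towers.

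For the other two cases, let $\langle c_\xi\mid\xi<\lambda\rangle$ be a tower. Given a partition $\Pi=\langle J_n\mid n<\om\rangle$ of $\om$ into finite intervals, let $\Pi(x):=\bigcup_{n\in x}J_n$, and call a set \emph{$\Pi$-thick} if it has an element in all but finitely many~$J_n$. By the description of $\bfrak$ and $\dfrak$ in terms of interval partitions \cite[Theorem~2.10]{Blass}, any fewer than $\bfrak$ infinite sets are $\Pi$-thick for a single $\Pi$, and there are $\dfrak$ partitions such that each infinite set is thick for one of them.

(2) Choose $\Pi$ such that all $c_\xi$ are $\Pi$-thick. The sets $\Pi(u_s)\cap c_{|s|}$ are infinite and form a tree of towers.

(3) Let $\langle\Pi_\xi\mid\xi<\lambda\rangle$ be such that each infinite set is $\Pi_\xi$-thick for some~$\xi$. Suppose first that there are $\xi$ and $t\in2^{<\lambda}$ such that $u_{t\concat s}$ is $\Pi_\xi$-thick for all $s\in2^{<\lambda}$. Since $\langle\Pi_\xi(c_\zeta)\mid\zeta<\lambda\rangle$ is a tower, the infinite sets $u_{t\concat s}\cap\Pi_\xi(c_{|s|})$ form a tree of towers. Otherwise, choose nodes $t_s\in2^{<\lambda}$ recursively, taking unions at limits, such that $t_s\concat i\unlhd t_{s\concat i}$ and $u_{t_{s\concat i}}$ is not $\Pi_{|s|}$-thick. A pseudo-intersection of a branch of length $\lambda$ of the copy $\langle u_{t_s}\mid s\in2^{<\lambda}\rangle$ would not be $\Pi_\xi$-thick for any~$\xi$. So this copy is a tree of towers.
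\end{proof}

In particular, if $\cc$ is regular, then $\cc\in\cofspec$ if and only if there is a copy of~$2^{<\cc}$. We have not been able to settle the remaining case, in which $\bfrak\le\lambda<\dfrak$ and $2^\lambda=\cc$.

\begin{ques}
Suppose that $\lambda\in\tspec$, that $\lambda\ge\h$, and that there is a copy of~$2^{<\lambda}$. Does it follow that $\lambda\in\cofspec$?
\end{ques}

\subsection{The two spectra}

By Main Theorem~\ref{main}, $\hspec$ is the set of all regular cardinals in the interval $[\h,\cc]$. The analogous problem for maximal antichains in the \emph{completion} of $\Pom$ concerns the fresh functions added by this forcing, which are studied in~\cite{Fresh}. There the same interval is obtained from the collapse of $\cc$ to~$\h$. Our labelling in Section~\ref{subsec:labels} is the usual device for producing that collapse from a base tree. The additional point is that the well-foundedness of the tree gives refining antichains inside $\Pom$ itself.

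For $\cofspec$, Theorem~\ref{theo:char} gives the bounds $\h$ and $\cf(\cc)$. By Theorem~\ref{theo:forcing}, it is consistent that all regular cardinals within these bounds belong to $\cofspec$, but there can also be gaps. For example, $K=\{\om_1,\om_3\}$ and $\mu=\om_3$, over a model of GCH, give
\[
\hspec=\{\om_1,\om_2,\om_3\}\qquad\text{and}\qquad\cofspec=\{\om_1,\om_3\}.
\]
So Brendle's question has the opposite answer for normal matrices all of whose maximal branches are cofinal.

\begin{rema}
The main theorem of~\cite{FKW} also allows $\om<\cf(\mu)<\lambda$. Its statement is correct in that case too, as one sees by applying Main Theorem~\ref{main} (or~\cite{Brendle}) after adding $\mu$ Cohen reals. By Theorem~\ref{theo:char}, however, a normal matrix of height $\lambda$ must then have a maximal branch which is not cofinal. So the generic matrix of~\cite{FKW} is compatible with $\cc=\mu$ only if $\cf(\mu)\ge\lambda$. (The computation of the continuum in~\cite{FKW} uses $\mu^{<\mu}=\mu$, which requires $\mu$ to be regular.)
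\end{rema}

The largest element of $K$ served as the cofinality of our iteration. We do not know whether this assumption can be dropped.

\begin{ques}
Is it consistent that $\cofspec$ is nonempty and has no largest element?
\end{ques}

\begin{thebibliography}{9}

\bibitem{BPS}
B.~Balcar, J.~Pelant, and P.~Simon,
\emph{The space of ultrafilters on $N$ covered by nowhere dense sets},
Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{Blass}
A.~Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Brendle}
J.~Brendle,
\emph{Base matrices of various heights},
Canad. Math. Bull. \textbf{66} (2023). Numbering follows the preprint arXiv:2202.00897.

\bibitem{Dordal89}
P.~L. Dordal,
\emph{Towers in $[\omega]^\omega$ and ${}^\omega\omega$},
Ann. Pure Appl. Logic \textbf{45} (1989), 247--276.

\bibitem{FKW}
V.~Fischer, M.~Koelbing, and W.~Wohofsky,
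\emph{On heights of distributivity matrices},
arXiv:2202.09255 (2022). We refer to this version; a later one is entitled \emph{Refining systems of mad families}.

\bibitem{Games}
V.~Fischer, M.~Koelbing, and W.~Wohofsky,
\emph{Games on base matrices},
arXiv:2203.02581 (2022).

\bibitem{Fresh}
V.~Fischer, M.~Koelbing, and W.~Wohofsky,
\emph{Fresh function spectra},
Ann. Pure Appl. Logic \textbf{174} (2023).

\bibitem{Hechler}
S.~H. Hechler,
\emph{Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families},
General Topology Appl. \textbf{2} (1972), 139--149.

\end{thebibliography}

\end{document}
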